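\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\def\ve{\varepsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\I{\mathrm{i}}
\def\Var{\operatorname{Var}}
\def\dist{\operatorname{dist}}

\title{Local times of Gaussian fields without local nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Gaussian field from $\R^N$ to $\R^d$ with i.i.d.\ components, stationary increments and index $H<N/d$ is shown to have a jointly continuous local time, with the H\"older exponents of fractional Brownian motion. No form of local nondeterminism is assumed. More generally, for H\"older continuous fields with no large gaps in the spectrum, an integral test on the increments of all orders is necessary and sufficient for a H\"older continuous local time with finite moments. Multifractional fields are also treated.
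\end{abstract}

\section{Introduction}

Two kinds of information have been used to study the local time of a Gaussian field $X\colon\R^N\to\R^d$ with i.i.d.\ components. The first is the size of the increments. If their standard deviation is of order $|t-t'|^H$, the Fourier method of Berman \cite{Ber69a,Ber69b} gives a square-integrable local time when $Hd<N$, and continuity in the space variable when $2Hd<N$; see also \cite{GH}. For processes with stationary increments, Berman \cite{Ber70} obtained joint continuity under additional conditions. The second kind of information is local nondeterminism (LND), which he introduced in \cite{Ber73}. It was extended by Pitt \cite{Pitt} and strengthened by Cuzick and DuPreez \cite{CD}, and it underlies the later work on images of sets \cite{SX}, anisotropic fields \cite{Xiao} and multifractional processes \cite{BDG}. Our starting point is the paper of Boufoussi, Dozzi and Marty \cite{BDM}. They verify LND for a Volterra-type multifractional process and deduce the H\"older exponents $1-H$ in time and $(1-H)/(2H)$ in space. This regularity is what makes their Tanaka formula valid at every level.

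LND does not follow from the size of the increments. Consider the Gaussian Weierstrass process
\[
X(t)=\sum_{k\ge0}2^{-kH}\bigl(\xi_k(\cos 2^kt-1)+\xi_k'\sin 2^kt\bigr),\qquad 0<H<1,
\]
with independent standard normal coefficients. Its small increments have the size of those of fractional Brownian motion (fBm). But for $v=2\pi2^{-j}$ the function $X(\cdot+v)-X$ is a trigonometric polynomial, so the correlation of the increments over $[t,t+r]$ and $[t+v,t+v+r]$ tends to $1$ as $r\to0$. Thus LND fails on every interval. That it can fail in the stationary case was observed by Cuzick \cite{Cuz}, and sufficient spectral conditions for it are given in \cite{CD,LX}.

Less is known without LND. Lee and Zhang \cite{LZ} have recently dispensed with it for the moduli of continuity of the field itself. Square-integrable occupation densities were obtained for randomized Weierstrass functions in \cite{Rom}, and continuous ones for prevalent H\"older functions of order $H<1/2$ in \cite{ABK}. To our knowledge, in the range $Hd<N\le2Hd$, all general continuity theorems assume LND or a variant of it.

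We prove here that, for fields with stationary increments, this assumption can be removed. Let $\sigma(t)$ be the standard deviation of an increment of step $t$. If $\sigma(t)=|t|^{H+o(1)}$, with $0<H<1$ and $Hd<N$, then the local time is jointly continuous and has the exponents of fBm in time and in space. We also identify the condition that takes the place of LND in general. Let $\sigma_m(t)$ be the standard deviation of the increment of order $m$. For a H\"older continuous field whose spectrum has no large gaps, the local time is H\"older continuous, with a H\"older constant having all moments, if and only if there is $p>d$ such that
\[
\int\sigma_m(t)^{-p}\,\mathrm{d}t<\infty\qquad\text{for every }m\ge1.
\]
Berman's existence criterion is the case $m=1$, $p=d$ of this test.

LND forbids approximate linear relations between $X(t_1),\dots,X(t_n)$ unless some of the $t_j$ are close. We allow such relations and show that they are rare. The main step says that the configurations carrying a relation in which all $n$ points take part have, up to a small loss in the exponent, no more measure than those made of $n/2$ close pairs. Its proof combines Finner's inequality \cite{Fin} with induction on scales, a method used for nonlinear Brascamp--Lieb inequalities \cite{BB}, and with a second induction on dimension. We also use Auerbach's choice of a basis of maximal volume, and a variant of the maximal dissociated sets of additive combinatorics \cite{TV}.

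The plan is the following. Section 2 introduces the spectral hypothesis and relates $\sigma_m$ to approximation by finite-dimensional spaces (Lemmas \ref{det} and \ref{approx}). Section 3 contains the estimate on linear relations (Propositions \ref{core} and \ref{circuits}). In Section 4 we prove the criterion (Theorem \ref{criterion}), apply it to anisotropic fields (Corollary \ref{aniso}), and obtain the sharp exponents (Theorem \ref{sharp} and Corollary \ref{paths}), also in the multifractional case (Theorem \ref{multi}). Section 5 shows that the theorems fail for general Gaussian processes, and that the test cannot be reduced to $m=1$.

\section{Gaussian fields with stationary increments}

Let $T=[-\tau,\tau]^N$ and $X=(X_1,\dots,X_d)$. The $X_i$ are independent copies of a continuous centered Gaussian field on $\R^N$ with stationary increments, vanishing at $0$. We write $|\mu|$ for the mass of a measure and $|B|$ for the Lebesgue measure of a set. Constants $c,C$ never depend on $\ve$.

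By the spectral theorem \cite{Yag}, there are a matrix $\Theta$ and a symmetric measure $F$ on $\R^N\setminus\{0\}$, integrating $\min(1,|\lambda|^2)$, such that for real $c_j$
\begin{equation}\label{spec}
\Var\sum_jc_jX_1(t_j)=\Bigl|\Theta\sum_jc_jt_j\Bigr|^2+\Bigl\|\sum_jc_jf_{t_j}\Bigr\|^2,
\qquad f_t(\lambda)=e^{\I t\cdot\lambda}-1 .
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(F;\mathbb C)$, regarded as a real Hilbert space. Put
\[
\sigma_m(t)^2=\Var\sum_{j=0}^m(-1)^j\binom mjX_1(jt),\qquad\sigma=\sigma_1 .
\]
Then $\sigma_2\le2\sigma_1$, and $\sigma_m(t-t')=\bigl\||f_t-f_{t'}|^m\bigr\|$ for $m\ge2$. Averaging $\|f_t\|^2$ over a ball gives the usual truncation inequality
\begin{equation}\label{trunc}
\int\min(1,|\lambda|/R)^2\,F(\mathrm{d}\lambda)\le C\sup_{|t|\le1/R}\sigma(t)^2 .
\end{equation}
Following Orey \cite{Orey}, we say that $X$ has \emph{index} $H\in(0,1)$ if $\sigma(t)=|t|^{H+o(1)}$ as $t\to0$.

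Let $U\ne\{0\}$ be a subspace of $\R^N$, let $\pi_U$ be the orthogonal projection onto it, and let $0<H<\infty$.
\begin{itemize}
\item \textbf{Hypothesis} $(\mathbb S_{U,H})$. For every $\kappa\in(0,1)$ there is $R_0$ such that, for all $R\ge R_0$ and all unit vectors $u\in U$,
\[
F\{\lambda:\ |\pi_U\lambda|\le R,\ |\lambda\cdot u|\ge R^{1-\kappa}\}\ge R^{-2H}.
\]
\end{itemize}
This only excludes gaps of polynomial size in the spectrum. The measure $F$ may be discrete and lacunary.

\begin{proposition}\label{index}
If the restriction of $X$ to $U$ has index $H\in(0,1)$, then $(\mathbb S_{U,H})$ holds.
\end{proposition}
\begin{proof}
Replacing $F$ by its projection, we may assume that $U=\R^N$. Let $\theta=\kappa/2$ and consider $\sigma(u/R)^2=R^{-2H+o(1)}$. The term with $\Theta$ contributes $O(R^{-2})$. By \eqref{trunc}, the region $|\lambda|>R^{1+\theta}$ contributes at most $R^{-2H(1+\theta)+o(1)}$. In the region $|\lambda\cdot u|<R^{1-\theta}$ we have $|f_{u/R}|\le R^{-\theta}\min(1,|\lambda|/R^{1-\theta})$, so this region contributes at most $R^{-2H-2\theta(1-H)+o(1)}$. All three contributions are negligible. Since $|f_t|\le2$, it follows that, uniformly in $u$,
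\[
F\{|\lambda|\le R^{1+\theta},\ |\lambda\cdot u|\ge R^{1-\theta}\}\ge R^{-2H-o(1)} .
\]
As $1-\theta\ge(1+\theta)(1-\kappa)$, this gives the required bound at $R^{1+\theta}$.
\end{proof}

\begin{lemma}\label{lower}
Let $m\ge2$. For all sufficiently small $t$:

\textup{(a)} $\sigma_m(t)\ge c|t|^{H+m\kappa}$, if $(\mathbb S_{\R^N,H})$ holds and $\kappa\in(0,1)$ is fixed;

\textup{(b)} $\sigma_m(t)\ge c\,\sigma(t)$, if $\sigma(t)\asymp\sum_{j=1}^N|t^{(j)}|^{H_j}$ near $0$, where the $t^{(j)}$ are the coordinates of $t$ and $0<H_j<1$.
\end{lemma}
\begin{proof}
(a) Take $R=1/|t|$ and $u=t/|t|$. On the set appearing in the hypothesis, $|t|^\kappa\le|t\cdot\lambda|\le1$, hence $|f_t|\ge|t|^\kappa/2$.

(b) Choose an integer $k$ such that $\sigma(kt)\le k\sigma(t)/2$ for small $t$. There is $\delta>0$ such that $|f_{kt}|\ge\frac34k|f_t|$ wherever $|f_t|\le\delta$. Therefore
\[
\frac{9k^2}{16}\Bigl(\sigma(t)^2-\int_{|f_t|>\delta}|f_t|^2\,\mathrm{d}F\Bigr)\le\sigma(kt)^2\le\frac{k^2}4\sigma(t)^2,
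\]
and so $\sigma_m(t)^2\ge\frac59\delta^{2m-2}\sigma(t)^2$.
\end{proof}

For $\mathbf t=(t_1,\dots,t_n)$, the square root of the Gram determinant of $f_{t_1},\dots,f_{t_n}$ is
\[
\Delta(\mathbf t)=\prod_{j=1}^n\dist\bigl(f_{t_j},\operatorname{span}(f_{t_1},\dots,f_{t_{j-1}})\bigr).
\]
It may vanish even when the $t_j$ are distinct. Nevertheless, its negative powers can be integrated.

\begin{lemma}\label{det}
Let $n\ge1$, $0<q<p$ and $m\ge2$, with $n/(m-1)<p-q$. Let $\mu$ be a measure on $T$ such that
\begin{equation}\label{mass}
\mu(B)\le C_0\sup_{t,t'\in B}\sigma_m(t-t')^p\qquad\text{for all nonempty closed }B\subset T .
\end{equation}
Then $\int\Delta^{-q}\,\mathrm{d}\mu^{n}\le C$, where $C$ depends on $\mu$ only through $C_0$.
\end{lemma}
\begin{proof}
Let $V$ be a subspace of dimension at most $n$, let $\ve\le1$, and put $B=\{t\in T:\dist(f_t,V)\le\ve\}$. Denote by $v_t$ the projection of $f_t$ onto $V$. Choose $t_1,\dots,t_k\in B$ so that $v_{t_1},\dots,v_{t_k}$ is a basis of $\operatorname{span}\{v_t:t\in B\}$ of maximal volume. By Cramer's rule, $v_t=\sum_ib_i(t)v_{t_i}$ with $|b_i(t)|\le1$ for $t\in B$. Hence
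\[
f_t=\sum_ib_i(t)f_{t_i}+g_t,\qquad\|g_t\|\le(n+1)\ve .
\]
Let $\delta=\ve^{1/(m-1)}$. Divide $B$ into at most $(3/\delta)^n$ pieces on which each $b_i$ varies by at most $\delta$. If $t,t'$ belong to the same piece, then $|f_t-f_{t'}|\le2n\delta+|g_t-g_{t'}|$ pointwise. At each $\lambda$ we thus have either $|f_t-f_{t'}|\le4n\delta$ or $|f_t-f_{t'}|\le2|g_t-g_{t'}|$. Since the $f_t$ are bounded by $2$,
\[
|f_t-f_{t'}|^m\le(4n\delta)^{m-1}|f_t-f_{t'}|+4^m|g_t-g_{t'}| .
\]
Taking norms gives $\sigma_m(t-t')\le C\ve$. Applying \eqref{mass} to the closure of each piece, we get $\mu(B)\le C\ve^{p-n/(m-1)}$. Consequently $\int\dist(f_t,V)^{-q}\mu(\mathrm{d}t)$ is bounded uniformly in $V$. It remains to integrate $\Delta^{-q}$ in $t_n,\dots,t_1$, in this order.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{approx}
Suppose that $\sigma(t)\le C|t|^\alpha$ on $T$ for some $\alpha>0$. Let $m\ge2$, $\eta\in(0,1)$ and $B_\ve=\{t\in T:\sigma_m(t)\le\ve\}$. There is an integer $D$ such that, for every small $\ve$, all the $f_t$, $t\in B_\ve$, lie within distance $C\ve^{1-\eta}$ of one subspace of dimension at most $D$.
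\end{lemma}
\begin{proof}
Put $R=\ve^{-1/\alpha}$, $\delta=\ve^{\eta/m}$ and $M=\lfloor\delta^{-1/2}\rfloor$. The integral in \eqref{trunc} is then at most $C\ve^2$. Let $\theta_t(\lambda)\in(-\pi,\pi]$ be congruent to $t\cdot\lambda$ modulo $2\pi$, and let $Z_t=\{|\theta_t|>\delta\}$. Since $|\theta_t|\le\frac\pi2|f_t|$, Chebyshev's inequality gives $F(Z_t)\le C\ve^{2-2\eta}$ for $t\in B_\ve$.

Call a sequence $t_1,\dots,t_k\in B_\ve$ free if $|\sum n_it_i|>1/R$ for all nonzero integer vectors with $|n_i|\le M$. The sums with $0\le n_i\le M$ are then $1/R$-separated, so $(M+1)^k\le(CkMR)^N$. As $R$ is at most a fixed power of $M+1$, the length $k$ is bounded independently of $\ve$. Fix a free sequence of maximal length, possibly empty, and put $Z=\{|\lambda|>R\}\cup Z_{t_1}\cup\dots\cup Z_{t_k}$.

Let $t\in B_\ve$. By maximality, $|n_0t-\sum n_it_i|\le1/R$ for some integers bounded by $M$, with $n_0\ne0$. Outside $Z\cup Z_t$, the numbers $n_0\theta_t-\sum n_i\theta_{t_i}$ and $(n_0t-\sum n_it_i)\cdot\lambda$ are congruent modulo $2\pi$ and have modulus at most $1$. They are therefore equal. Hence $\vartheta=\sum(n_i/n_0)\theta_{t_i}$ satisfies
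\[
|\theta_t-\vartheta|\le|\lambda|/R\ \text{ outside }Z\cup Z_t,\qquad|\vartheta|\le k\delta^{1/2}\ \text{ outside }Z,\qquad\|\vartheta\|\le CM .
\]
Let $g_t=1_{Z^c}\sum_{j=1}^{J}(\I\vartheta)^j/j!$. Outside $Z\cup Z_t$ we have $|f_t-g_t|\le|\lambda|/R+(k\delta^{1/2})^J|\vartheta|$. For a large fixed $J$, this part of $f_t-g_t$ has norm $O(\ve)$. On $Z\cup Z_t$, which has measure $O(\ve^{2-2\eta})$, we have $|f_t-g_t|\le4$. Finally, every $g_t$ lies in the span of the functions $\I^j1_{Z^c}\theta_{t_{i_1}}\cdots\theta_{t_{i_j}}$, $1\le j\le J$, whose number is bounded.
\end{proof}

\section{Approximate linear relations}

We first prove a deterministic inequality. Fix $k,n\ge1$ and put $M=kn$. A (half-open) dyadic cube of side $r$ in $\R^M=(\R^k)^n$ is a product $Q=I_1\times\dots\times I_n$ of dyadic cubes of side $r$ in $\R^k$. For a bounded set $E\subset\R^M$, let $\Lambda_r(E)$ be the least constant such that
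\[
\sum_{Q\cap E\ne\emptyset}\ \prod_{j=1}^ng_j(I_j)\le\Lambda_r(E)\prod_{j=1}^n\|g_j\|_{\ell^2}
\]
for all nonnegative functions $g_j$ on the dyadic cubes of side $r$ in $\R^k$. This quantity is monotone and subadditive in $E$, and it is at most the number of cubes of side $r$ that meet $E$. Moreover, for $\rho\le r$,
\begin{equation}\label{submult}
\Lambda_\rho(E)\le\Lambda_r(E)\max_{Q\text{ of side }r}\Lambda_\rho(E\cap Q).
\end{equation}
To see this, sum first inside each $Q$, and then apply the definition of $\Lambda_r(E)$ to the functions $I\mapsto\|g_j1_I\|_{\ell^2}$.

\begin{definition}\label{constr}
Let $K\ge2$ be a power of $2$ and let $\delta>0$. The set $E$ is \emph{$(K,\delta)$-constrained between $\rho$ and $r_0$} if the following holds for each dyadic cube $Q$ of side $r\in[\rho,r_0]$. There are vectors $\lambda^1,\dots,\lambda^k\in\R^k$ with
\[
|r\lambda^a|\le1,\qquad|\det(r\lambda^1,\dots,r\lambda^k)|\ge1/K,
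\]
and complex numbers $z_0^a,\dots,z_n^a$, with $1/K\le|z_j^a|\le1$ for $j\ge1$, such that
\[
\Bigl|z_0^a+\sum_{j=1}^nz_j^ae^{\I\lambda^a\cdot t_j}\Bigr|\le\delta\qquad\text{for all }\mathbf t\in E\cap Q,\ 1\le a\le k .
\]
\end{definition}

This property passes to subsets. It is preserved when a dyadic cube is rescaled to $[0,1)^M$, since a translation only changes the arguments of the $z_j^a$.

\begin{proposition}\label{core}
For every $\eta\in(0,1)$ there is an integer $A=A(k,n,\eta)$ with the following property. If $E$ lies in a dyadic cube of side $r_0$ and is $(K,K^{-A})$-constrained between the dyadic scales $\rho\le r_0$, then
\[
\Lambda_\rho(E)\le K^A(r_0/\rho)^\eta .
\]
\end{proposition}
\begin{proof}
In this proof $C$ depends only on $k$ and $n$. Let $0\le l\le M$ and let $R\ge1$ be a power of $2$. Denote by $D_l(R)$ the supremum of $\Lambda_{1/R}(E)$ over the sets $E\subset[0,1)^M$ that are $(K,\delta)$-constrained between $1/R$ and $1$ and lie within distance $1/R$ of an affine subspace of dimension $l$. We show by induction on $l$ that for every $\eta$ there is $A$ such that
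\begin{equation}\label{ind}
D_l(R)\le K^AR^\eta\qquad\text{for all $K$, $R$ and $\delta\le K^{-A}$}.
\end{equation}
The case $l=M$ is the proposition, and the case $l=0$ follows from $D_0(R)\le C$.

Assume \eqref{ind} for $l-1$, and fix $\eta$. Let $S=K^B$, where $B=B(k,n,\eta)$ is a large integer. By \eqref{ind} with $\eta/8$, we can arrange that
\begin{equation}\label{step}
D_{l-1}(S)\le S^{\eta/4}\qquad\text{whenever }\delta\le1/S .
\end{equation}
Since $K\ge2$, we can also arrange that $S^{\eta/2}$ exceeds $CK^M$ for each of the constants $C$ below. Take an integer $\nu\ge24M/\eta$ and define $S_n<\dots<S_0$ by
\[
S_n=S^{n+2},\qquad S_{q-1}=S_q^{\,\nu}.
\]
Let $\delta\le S_0^{-2}$ and $R\ge S_0^2$, and let $E\neq\emptyset$ be as in the definition of $D_l(R)$. We claim that $E$ is a union of at most $n$ sets $E_q$, for each of which there is a power of two $R_q\in[2,S_0]$ with
\begin{equation}\label{claim}
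\Lambda_{1/R_q}(E_q)\le R_q^\eta/n .
\end{equation}
Granting this, \eqref{submult} and rescaling give $\Lambda_{1/R}(E)\le\frac1n\sum_qR_q^\eta D_l(R/R_q)$. For $R<S_0^2$ we have $D_l(R)\le R^M\le S_0^{2M}$. Induction on $R$ then yields $D_l(R)\le S_0^{2M}R^\eta$, which is \eqref{ind} with $K^A=S_0^{2M}$.

To prove the claim, let $W$ be the affine subspace near $E$ and let $W_0$ be its direction. Let $\lambda^a$ and $z_j^a$ be the data attached to the unit cube. Define linear forms of norm at most $1$ on $W_0$ by
\[
\ell_j^a(\mathbf w)=\lambda^a\cdot w_j\quad(1\le j\le n),\qquad\ell_0^a=0 .
\]
For each $a$, make $\{0,\dots,n\}$ into a graph by joining $i\ne j$ when $|\ell_i^a-\ell_j^a|\le1/S$.

\emph{Case 1: none of these graphs has an isolated vertex $j\ge1$.}
Fix $\mathbf t^0\in E$ and define $y_j\colon\R^k\to\mathbb Z^k$ by $y_j^a(x)=\lfloor S\lambda^a\cdot(x-t_j^0)\rfloor$. Put also $y_0^a=0$. If $\mathbf t\in E$, then $\mathbf t-\mathbf t^0$ is within $2/R$ of a vector of $W_0$ of length at most $\sqrt M$. Hence
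\begin{equation}\label{lock}
|y_i^a(t_i)-y_j^a(t_j)|\le C\qquad\text{if $i,j$ are in the same component of the $a$th graph}.
\end{equation}
By the determinant condition, a fiber of $y_j$ has diameter at most $CK/S$, so it meets at most $CK^k$ dyadic cubes of side $1/S$. Each such cube meets at most $C$ fibers. Let $G_j(y)$ be the sum of $g_j(I)$ over the cubes $I$ of side $1/S$ that meet the fiber of $y$. Then $\|G_j\|_{\ell^2}\le CK^{k/2}\|g_j\|_{\ell^2}$, and
\[
\sum_{Q\cap E\ne\emptyset}\prod_jg_j(I_j)\le\sum\prod_jG_j(y_j),
\]
the last sum being over the integer arrays $(y_j^a)$ that satisfy \eqref{lock}.

Fix the differences in \eqref{lock}, which can be done in at most $C$ ways. There remains one free integer variable for each $a$ and each component of the $a$th graph not containing $0$. Every such variable occurs in at least two factors $G_j$. We sum over the variables one at a time, using
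\[
\sum_x\prod_{j\in J}\phi_j(x)\le\prod_{j\in J}\|\phi_j\|_{\ell^2}\qquad(\#J\ge2).
\]
The result is at most $\prod_j\|G_j\|_{\ell^2}$; this is Finner's inequality. Thus $\Lambda_{1/S}(E)\le CK^{M/2}\le S^\eta/n$, and the claim holds with a single set.

\emph{Case 2: some $j\ge1$ is isolated in the $a$th graph.}
We drop the index $a$, and let $\phi$ be the restriction to $W$ of $z_0+\sum_iz_ie^{\I\lambda\cdot t_i}$. Put $m_0=|\phi|$ and, for $q\ge1$,
\[
m_q(\mathbf w)=\max\bigl\{|\partial_{v_1}\cdots\partial_{v_q}\phi(\mathbf w)|:\ v_1,\dots,v_q\in W_0\text{ unit vectors}\bigr\}\le n .
\]
For $i\in\{0,\dots,n\}\setminus\{j\}$ choose a unit vector $v_i\in W_0$ with $|(\ell_j-\ell_i)(v_i)|>1/S$. The operator $\prod_{i\ne j}(\partial_{v_i}-\I\ell_i(v_i))$ kills every term of $\phi$ but the $j$th, and leaves a function of modulus at least $K^{-1}S^{-n}$. Its expansion has at most $2^n$ terms, with coefficients bounded by $1$. There is no term of order zero, because $\ell_0=0$. Therefore
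\[
\max_{1\le q\le n}m_q\ge2^{-n}K^{-1}S^{-n}>1/S_n\qquad\text{everywhere on }W .
\]
Let $\pi$ be the orthogonal projection onto $W$. For $\mathbf t\in E$ we have $m_0(\pi\mathbf t)\le\delta+n/R\le1/S_0$. So there is a least $q$ with $m_q(\pi\mathbf t)>1/S_q$, and $1\le q\le n$. This divides $E$ into sets $E_1,\dots,E_n$, with
\[
m_{q-1}\le1/S_{q-1}\quad\text{and}\quad m_q>1/S_q\qquad\text{on }\pi E_q .
\]

Let $Q$ be a dyadic cube of side $r$ containing a point $\mathbf t^*\in E_q$. For suitable unit vectors and a suitable $\omega$ of modulus $1$, the function $\chi=\operatorname{Re}(\omega\,\partial_{v_1}\cdots\partial_{v_{q-1}}\phi)$ satisfies $|\nabla\chi(\pi\mathbf t^*)|>1/S_q$. Also $|\chi|\le1/S_{q-1}$ on $\pi E_q$. By Taylor's formula,
\[
|\nabla\chi(\pi\mathbf t^*)\cdot(\pi\mathbf t-\pi\mathbf t^*)|\le2/S_{q-1}+nMr^2\qquad(\mathbf t\in E_q\cap Q).
\]
So $E_q\cap Q$ lies within distance $1/R+S_q(2/S_{q-1}+nMr^2)$ of an affine subspace of dimension $l-1$. When
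\begin{equation}\label{range}
S_q^3/S_{q-1}\le r\le S_q^{-3},
\end{equation}
this distance is at most $(nM+3)r/S_q^2\le r/S$. In that case \eqref{step} gives $\Lambda_{r/S}(E_q\cap Q)\le S^{\eta/4}$.

We now pass from scale $1$ to scale $1/S_{q-1}$ by \eqref{submult}, in steps of ratio $S$. We use the last bound in the range \eqref{range}, and count cubes outside it. This gives
\[
\Lambda_{1/S_{q-1}}(E_q)\le S_q^{6M}S_{q-1}^{\eta/4}\le S_{q-1}^{\eta/2}\le S_{q-1}^\eta/n ,
\]
which is \eqref{claim} with $R_q=S_{q-1}$.
\end{proof}

We return to the field. For $n\ge1$ and $b\in(0,1)$, consider the closed set
\[
\mathcal C_\ve=\Bigl\{\mathbf t\in T^n:\ \Bigl\|\sum_{j=1}^nc_jf_{t_j}\Bigr\|\le\ve\text{ for some real }c_1,\dots,c_n\text{ with }b\le|c_j|\le1\Bigr\}.
\]
We call $\mu$ an \emph{$s$-measure} if every ball of radius $r$ has measure at most $r^s$.

\begin{proposition}\label{circuits}
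Assume $(\mathbb S_{U,H})$, and let $0<p<s/H$. For all $n$ and $b$ there is $C$ such that
\[
(\mu_1\otimes\dots\otimes\mu_n)(\mathcal C_\ve)\le C\prod_{j=1}^n(|\mu_j|\,\ve^p)^{1/2},\qquad0<\ve\le1,
\]
whenever each $\mu_j$ is an $s$-measure on $T$ carried by a translate $y_j+U$ of $U$.
\end{proposition}
\begin{proof}
The masses are bounded, so only small $\ve$ matter. Write $t_j=y_j+w_j$ and identify $U$ with $\R^k$. Fix $\eta\in(0,1)$, let $A$ be given by Proposition \ref{core}, and let $J\ge2$ be an integer. For $P$ a power of $2$, put
\[
\rho=P^{-J},\qquad K=P^{2k},\qquad\delta=K^{-A}.
\]
Choose the largest $P$ for which $\ve\le\rho^H\delta^2$. Then $\ve\asymp\rho^{H+4kA/J}$. By the hypothesis with $\kappa=1/J$, the sets
\[
\Gamma(i,u)=\{|\pi_U\lambda|\le P^i,\ |\lambda\cdot u|\ge P^{i-1}\},\qquad1\le i\le J,\quad u\in U,\ |u|=1,
\]
have measure at least $\rho^{2H}$. Their measure is also finite.

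For each $i$ we draw frequencies $\lambda^{i,1},\dots,\lambda^{i,k}$ at random, one after the other. At step $a$ we choose, measurably, a unit vector $u\in U$ orthogonal to $\lambda^{i,1},\dots,\lambda^{i,a-1}$. We then draw $\lambda^{i,a}$ from the normalized restriction of $F$ to $\Gamma(i,u)$. The law of each $\lambda^{i,a}$ is at most $\rho^{-2H}F$, and
\[
|\det(\pi_U\lambda^{i,1},\dots,\pi_U\lambda^{i,k})|\ge P^{(i-1)k}.
\]
These projections therefore meet the two requirements on the vectors in Definition \ref{constr} whenever $P^{-i-1}<r\le P^{-i}$.

Let $\mathcal N$ be a $\delta/(4n)$-net, in the maximum norm, of $\{c:b\le|c_j|\le1\text{ for all }j\}$, with at most $C\delta^{-n}$ points. For $c\in\mathcal N$ put
\[
E_c=\Bigl\{\mathbf t\in T^n:\ \Bigl|\sum_jc_jf_{t_j}(\lambda^{i,a})\Bigr|\le\delta\text{ for all }i,a\Bigr\}.
\]
Fix $\mathbf t\in\mathcal C_\ve$ and corresponding coefficients. By Chebyshev's inequality, each of the $Jk$ sums formed with these coefficients exceeds $\delta/2$ in modulus with probability at most $4\delta^2$. So $\mathbf t\in\bigcup_cE_c$ with probability at least $1/2$. By Fubini's theorem, the product measure $\boldsymbol\mu$ satisfies $\boldsymbol\mu(\mathcal C_\ve)\le2\,\E\sum_c\boldsymbol\mu(E_c)$.

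In the variables $w_j$, the set $E_c$ is $(K,\delta)$-constrained between $\rho$ and $1/P$, with $z_j^a=c_je^{\I\lambda^{i,a}\cdot y_j}$ and $z_0^a=-\sum c_j$. It is covered by $CP^{kn}$ dyadic cubes of side $1/P$. We apply Proposition \ref{core} in each of them with $g_j(I)=\mu_j(y_j+I)$, for which $\|g_j\|_{\ell^2}^2\le C|\mu_j|\rho^s$. Hence
\[
\boldsymbol\mu(\mathcal C_\ve)\le C\delta^{-n}P^{kn}K^A\,\rho^{ns/2-\eta}\prod_j|\mu_j|^{1/2}.
\]
Here $\delta^{-n}P^{kn}K^A=\rho^{-A'/J}$, where $A'$ does not depend on $J$. The result follows by taking first $\eta$ small and then $J$ large.
\end{proof}

\section{Local time and its regularity}

For a finite measure $\mu$ on $T$, we denote by $L_\mu$ the density, if it exists, of the image of $\mu$ under $X$. When $\mu$ is Lebesgue measure on $B\subset T$, this is the \emph{local time} $L(B,\cdot)$. For $t\in T$, we write $L(t,x)$ for the local time on the set of points of $T$ that are coordinatewise at most $t$.

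Let $\widehat\varphi$ be smooth, radial and radially nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\widehat\psi(\xi)=\widehat\varphi(\xi)-\widehat\varphi(2\xi)\ge0$ and $\psi_\ve=\ve^{-d}\psi(\cdot/\ve)$. For $\gamma>0$, the H\"older--Zygmund space $C^\gamma(\R^d)$ has norm
\[
\|g\|_\gamma=\|\varphi*g\|_\infty+\sup_{i\ge1}2^{i\gamma}\|\psi_{2^{-i}}*g\|_\infty .
\]
For noninteger $\gamma$ it is the usual H\"older space. A finite measure for which this norm is finite has a density in $C^\gamma$.

\begin{lemma}\label{moments}
Let $\mathcal M$ be a family of measures on $T$ with bounded masses, and let $q>d$, $0<\theta\le1$ and $0<\gamma<\gamma'$. Suppose that for all $n$ and $b$, uniformly in $\mu\in\mathcal M$ and $\ve\le1$,
\begin{equation}\label{two}
\int\Delta^{-q}\,\mathrm{d}\mu^n\le C,\qquad\mu^n(\mathcal C_\ve)^{1-d/q}\le C(|\mu|^\theta\ve^{\gamma'})^n .
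\end{equation}
Then $L_\mu$ exists a.s., and $\E\|L_\mu\|_\gamma^n\le C_n|\mu|^{\theta n}$ for all $n$ and $\mu\in\mathcal M$.

If $\mathcal M$ contains all restrictions to Borel subsets of $T$ of a positive multiple of Lebesgue measure, then $t\mapsto L(t,\cdot)$ has a H\"older continuous version with values in $C^\gamma$, whose H\"older constant has all moments.
\end{lemma}
\begin{proof}
Let $G_\ve(x)=\int\psi_\ve(x-X(t))\,\mu(\mathrm{d}t)$. For even $n$, Fourier inversion gives
\begin{equation}\label{fourier}
\E G_\ve(x)^n=\frac1{(2\pi)^{nd}}\iint\prod_{j=1}^n\bigl[\widehat\psi(\ve\xi_j)e^{\I\xi_j\cdot x}\bigr]\exp\Bigl(-\frac12\Var\sum_j\xi_j\cdot X(t_j)\Bigr)\mathrm{d}\xi\,\mu^n(\mathrm{d}\mathbf t).
\end{equation}
By \eqref{spec}, the variance is at least $\sum_w\|\sum_j(\xi_j\cdot w)f_{t_j}\|^2$, where $w$ runs through any orthonormal basis of $\R^d$. So the inner integral is at most $C\Delta(\mathbf t)^{-d}$ in modulus.

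Fix $\gamma<\gamma_1<\gamma'$ and put $\kappa=1-\gamma_1/\gamma'$. By H\"older's inequality and \eqref{two}, the set $\mathcal C_{\ve^{1-\kappa}}$ contributes at most $C(|\mu|^\theta\ve^{\gamma_1})^n$ to \eqref{fourier}. If $b=b(n,d)$ is small, then for any $\xi_1,\dots,\xi_n$ there is a unit vector $w$ with $|\xi_j\cdot w|\ge4b|\xi_j|$ for all $j$, as a random choice shows. On the support of the integrand, the numbers $c_j=\ve\,\xi_j\cdot w/2$ then satisfy $b\le|c_j|\le1$. Thus the variance is at least $4\ve^{-2\kappa}$ for $\mathbf t\notin\mathcal C_{\ve^{1-\kappa}}$. These $\mathbf t$ contribute at most $C|\mu|^n\ve^{-nd}\exp(-2\ve^{-2\kappa})$. We have proved that
\begin{equation}\label{point}
\sup_x\E G_\ve(x)^n\le C(|\mu|^\theta\ve^{\gamma_1})^n .
\end{equation}

Since $|\psi_\ve(y)|\le C\ve^{-d}(1+|y|)^{-d-1}$ and the moments of $X(t)$ are bounded on $T$, we also have $(\E G_\ve(x)^2)^{1/2}\le C|\mu|\ve^{-d}(1+|x|)^{-d-1}$. The Fourier transform of $G_\ve$ vanishes for $|\xi|>2/\ve$. Bernstein's inequality, the Cauchy--Schwarz inequality and \eqref{point} give
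\begin{align*}
\E\|G_\ve\|_\infty^n&\le C\ve^{-d}\int\E G_\ve(x)^n\,\mathrm{d}x
\le C\ve^{-d}\int\bigl(\E G_\ve(x)^{2n-2}\bigr)^{1/2}\bigl(\E G_\ve(x)^2\bigr)^{1/2}\mathrm{d}x\\
&\le C|\mu|^{\theta n}\ve^{\gamma_1(n-1)-2d}.
\end{align*}
For large $n$ the last exponent exceeds $\gamma n$, and we can sum over dyadic $\ve$. The term with $\varphi$ is at most $C|\mu|$. This proves the moment bound for large even $n$, hence for all $n$. Note that a given moment requires \eqref{two} for only one pair $(n,b)$.

For the last assertion, $L(t,\cdot)-L(t',\cdot)$ is the difference of the local times on two sets of measure at most $C|t-t'|$. Hence $\E\|L(t,\cdot)-L(t',\cdot)\|_\gamma^n\le C|t-t'|^{\theta n}$, and Kolmogorov's theorem applies. The resulting version is an occupation density for a countable dense set of $t$, and so for all $t$ by continuity.
\end{proof}

We can now give the criterion. Its spectral assumption concerns one direction only, and allows $H$ to be arbitrarily large.

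\begin{theorem}\label{criterion}
Suppose that $\sigma(t)\le C|t|^\alpha$ on $T$ for some $\alpha>0$, and that $(\mathbb S_{U,H})$ holds for some line $U$ and some $H<\infty$. The following are equivalent:

\textup{(i)} there is $p>d$ such that $\int_T\sigma_m(t)^{-p}\,\mathrm{d}t<\infty$ for every $m\ge1$;

\textup{(ii)} there is $\gamma\in(0,1)$ such that $X$ a.s.\ has a local time $L(t,x)$ which is $\gamma$-H\"older on $T\times\R^d$, and the H\"older constant has moments of all orders.

The implication \textup{(i)}$\Rightarrow$\textup{(ii)} uses only the spectral assumption, and the converse only the bound on $\sigma$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal M$ consist of the restrictions of Lebesgue measure to Borel subsets of $T$, and fix $d<q<p$. If $B$ lies in one of the $2^N$ orthants of $T$ and $t\in B$, then $B-t\subset T$. So Chebyshev's inequality gives \eqref{mass} for every $m\ge2$, and Lemma \ref{det} gives the first bound in \eqref{two}.

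Next, fix the components of $t_1,\dots,t_n$ orthogonal to $U$. Apply Proposition \ref{circuits}, with $s=1$ and exponent $1/(2H)$, to half the length measure on the corresponding segments of $T$. Integrating over the fixed components, we get
\[
\mu^n(\mathcal C_\ve)\le\min\bigl(|\mu|^n,C\ve^{n/(4H)}\bigr)\le C\bigl(|\mu|^{1/2}\ve^{1/(8H)}\bigr)^n .
\]
This is the second bound in \eqref{two}, with $\theta$ and $\gamma'$ independent of $n$. Lemma \ref{moments} gives (ii).

(ii)$\Rightarrow$(i). Fix $m\ge2$ and $\eta\in(0,1)$. Let $B_\ve$ and $D$ be as in Lemma \ref{approx}, and put $\ve_1=\ve^{1-\eta}$. By \eqref{spec}, the map $X_1(t)\mapsto(\Theta t,f_t)$ extends to an isometry on the Gaussian space of $X_1$. Projecting onto its range, we see that all the $X_1(t)$, $t\in B_\ve$, are within $C\ve_1$ of a subspace of this Gaussian space of dimension at most $D+N$.

Consequently $X(t)=Y(t)+Z(t)$ for $t\in B_\ve$, with the following properties. The vector $Y(t)$ is a linear function, with bounded coefficients, of one standard Gaussian vector $\zeta$ of dimension at most $D'=d(D+N)$. The vector $Z(t)$ is independent of $\zeta$, and $\E|Z(t)|\le C\ve_1$. The event $\Omega_0=\{|\zeta|\le\ve_1\}$ has probability at least $c\ve_1^{D'}$, and $\E[\,|X(t)|\mid\Omega_0]\le C\ve_1$. Since $\psi$ is Lipschitz and $\psi(0)>0$, a large fixed multiple $\ve_2$ of $\ve_1$ satisfies
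\[
\E[\psi_{\ve_2}(X(t))\mid\Omega_0]\ge c\ve_1^{-d}\qquad(t\in B_\ve).
\]
At $x=0$ the integrand in \eqref{fourier} is nonnegative, so that moment increases with $\mu$. Using this and Jensen's inequality, we get for even $n$
\[
c\,\ve_1^{D'}\bigl(|B_\ve|\,\ve_1^{-d}\bigr)^n\le\E\Bigl(\int_{B_\ve}\psi_{\ve_2}(X(t))\,\mathrm{d}t\Bigr)^n\le\E\Bigl(\int\psi_{\ve_2}(x)L(T,x)\,\mathrm{d}x\Bigr)^n\le C\ve_1^{\gamma n}.
\]
The last inequality follows from (ii) and $\int\psi=0$. Thus $|B_\ve|\le C\ve^{(1-\eta)(d+\gamma-D'/n)}$. Taking $\eta$ small and then $n$ large, we find that $\int_T\sigma_m^{-p}<\infty$ for every $p<d+\gamma$. The case $m=1$ follows from $\sigma_2\le2\sigma_1$.
\end{proof}

\begin{remark}
The moments are part of statement (ii), and the theorem does not characterize almost sure continuity alone. We do not know whether the spectral assumption can be omitted.
\end{remark}

For the usual class of anisotropic fields we do get an almost sure dichotomy. Its positive half was known under strong or sectorial LND; see \cite{Xiao}.

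\begin{corollary}\label{aniso}
Let $\sigma(t)\asymp\sum_j|t^{(j)}|^{H_j}$ near $0$, with $0<H_j<1$. If $\sum_j1/H_j>d$, then $X$ a.s.\ has a jointly H\"older continuous local time. If $\sum_j1/H_j\le d$, then a.s.\ it has no jointly continuous local time.
\end{corollary}
\begin{proof}
By stationarity of the increments we may take $T$ small. Proposition \ref{index} applies to a coordinate axis. By Lemma \ref{lower}(b), every $\sigma_m^{-p}$ is integrable on $T$ for $p<\sum1/H_j$; the proof of that lemma gives a neighborhood of $0$ independent of $m$. Theorem \ref{criterion} gives the first assertion.

For the second, let $I_r=\prod_j[0,r^{1/H_j}]$. Dudley's entropy bound gives $\E\sup_{I_r}|X|\le Cr$. By Fatou's lemma, a.s.\ $\sup_{I_r}|X|=O(r)$ along some sequence $r\to0$. Since $|I_r|\ge r^d$, the quantity $\sup_xL(I_r,x)$ stays bounded below along this sequence. Joint continuity would make it tend to $0$.
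\end{proof}

When the spectral hypothesis holds in all directions, the method gives the sharp exponents.

\begin{theorem}\label{sharp}
Suppose that $X$ has index $H$ or, more generally, satisfies $(\mathbb S_{\R^N,H})$. Let $Hd<s\le N$ and
\[
0<\gamma<\frac{s-Hd}{2H},\qquad0<\theta<1-\frac{H(d+\gamma)}s .
\]
Then, for every $s$-measure $\mu$ on $T$, the density $L_\mu$ exists a.s.\ and
\[
\E\|L_\mu\|_\gamma^n\le C_n|\mu|^{\theta n}\qquad\text{for all }n\ge1,
\]
where $C_n$ does not depend on $\mu$.
\end{theorem}
\begin{proof}
Choose $p<s/H$ and $\gamma'>\gamma$ such that $\gamma'\le(p-d)/2$ and $\theta\le1-(d+\gamma')/p$. A set $B\subset T$ can be cut into a bounded number of pieces small enough for Lemma \ref{lower}(a). If $\sigma_m(t-t')\le\ve$ for all $t,t'\in B$, each piece has diameter at most $C\ve^{1/(H+m\kappa)}$. Since $\kappa$ is arbitrary, \eqref{mass} holds for every $m\ge2$ with any exponent below $s/H$. Lemma \ref{det} gives the first bound in \eqref{two} with $q=p$.

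By Proposition \ref{circuits} and the trivial bound, $\mu^n(\mathcal C_\ve)\le C|\mu|^n\min(1,\ve^p/|\mu|)^{n/2}$. As $\gamma'/p\le(1-d/p)/2$, we obtain
\[
\mu^n(\mathcal C_\ve)^{1-d/p}\le C\bigl(|\mu|^{1-d/p}(\ve^p/|\mu|)^{\gamma'/p}\bigr)^n\le C(|\mu|^\theta\ve^{\gamma'})^n .
\]
Lemma \ref{moments} completes the proof.
\end{proof}

\begin{corollary}\label{paths}
Let $X$ have index $H$, with $Hd<N$. Then, almost surely:

\textup{(a)} the local time is jointly continuous, and $\sup_{t\in T}\|L(t,\cdot)\|_\gamma<\infty$ for $0<\gamma<(N-Hd)/(2H)$;

\textup{(b)} for $\delta<N-Hd$, one has $\sup_xL(I,x)=O(r^\delta)$ uniformly over the cubes $I\subset T$ of side $r$;

\textup{(c)} every level set $\{t\in T:X(t)=x\}$ has upper box dimension at most $N-Hd$, and its Hausdorff dimension equals $N-Hd$ for every $x$ in the nonempty open set $\{L(T,\cdot)>0\}$;

\textup{(d)} $X(B)$ has interior points, if $B\subset T$ is a fixed Borel set of Hausdorff dimension greater than $Hd$.
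\end{corollary}
\begin{proof}
Take $s=N$. Part (a) follows from the proof of Theorem \ref{sharp} and the last assertion of Lemma \ref{moments}. In particular, for each $x$, $L(\cdot,x)$ defines a measure carried by the level set. For (b), apply the theorem with small $\gamma$ and large $n$ to the dyadic subcubes of $T$, and use the Borel--Cantelli lemma. Any cube is covered by $2^N$ dyadic cubes of comparable size.

The lower bound in (c) follows from (b) by the mass distribution principle. For the upper bound, $X$ is $H'$-H\"older for every $H'<H$. If $k$ dyadic cubes of side $r$ meet a level set, they are all mapped into a ball of radius $O(r^{H'})$. Since $L(T,\cdot)$ is bounded, $kr^N=O(r^{H'd})$.

For (d), Frostman's lemma gives a nonzero $s$-measure $\mu$, with $s>Hd$, on a compact subset of $B$. The open set $\{L_\mu>0\}$ is nonempty and contained in $X(B)$.
\end{proof}

\begin{remark}
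For Lebesgue measure, the exponents cannot be increased for any field of index $H$. In time, this follows from $\sup_xL(I,x)\ge|I|/|X(I)|$ and the H\"older continuity of $X$. In space,
\[
\E|\widehat{L(T,\cdot)}(\xi)|^2=\iint_{T^2} e^{-|\xi|^2\sigma(t-t')^2/2}\,\mathrm{d}t\,\mathrm{d}t'\ge|\xi|^{-N/H-o(1)},
\]
so $\E\int(\psi_\ve*L(T,\cdot))^2\ge\ve^{N/H-d+o(1)}$. The local time vanishes outside a ball whose radius has all moments. If $\|L(T,\cdot)\|_\gamma$ has all moments, the last expectation is therefore $O(\ve^{2\gamma})$, and $\gamma\le(N-Hd)/(2H)$.
\end{remark}

The method also allows a Hurst function. Let $F$ be the spectral measure of any field of index $H_0$, and let $h\colon T\to(0,1)$ be $\beta$-H\"older for some $\beta\in(0,1]$. Put $\langle\lambda\rangle=\max(1,|\lambda|)$. Let $X_h$ have $d$ independent components of the form
\[
\int\langle\lambda\rangle^{H_0-h(t)}(e^{\I t\cdot\lambda}-1)\,W(\mathrm{d}\lambda),
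\]
where $W$ is a Hermitian Gaussian measure with control measure $F$. By \eqref{trunc}, this field is well defined and H\"older continuous in quadratic mean, so it has a continuous version. When $F$ is the spectral measure of fBm, $X_h$ is the harmonizable multifractional Brownian motion of \cite{BJR}, up to its low frequencies. A lacunary $F$ gives a multifractional Weierstrass process.

\begin{theorem}\label{multi}
The conclusions of Theorem \ref{sharp} and of Corollary \ref{paths}\textup{(a), (b), (d)} hold for $X_h$, with $H=\max_Th$.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{moments} uses only the variance formula \eqref{spec} and the boundedness of the variances. For a given moment, we need the conclusions of Lemma \ref{det} (with $q=p$) and Proposition \ref{circuits} for one triple $(n,b,p)$ with $p<s/H$. Fix $H'>H$ with $p<s/H'$. By the triangle inequality, we may assume that $\mu$ is carried by a cube on which $h$ oscillates by at most $\omega$. We may choose $\omega>0$ in terms of all these parameters.

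Let $h_0$ be the minimum of $h$ on this cube. There, \eqref{spec} holds with $\Theta=0$ after replacing $F$ and $f_t$ by
\[
\widetilde F=\langle\lambda\rangle^{2(H_0-h_0)}F,\qquad\tilde f_t=a_tf_t,\qquad a_t=\langle\lambda\rangle^{h_0-h(t)}.
\]
The measure $\widetilde F$ satisfies $(\mathbb S_{\R^N,H'})$. For small $r$, $|\lambda|\le1/r$ and $|t-t'|\le\sqrt N r$, we have
\begin{equation}\label{amp}
r^\omega\le a_t\le1,\qquad|a_t-a_{t'}|\le r^{\beta/2}.
\end{equation}

The proof of Lemma \ref{det} uses only that $|\tilde f_t|\le2$ and that $t\mapsto\tilde f_t$ is continuous in $L^2(\widetilde F)$, provided we read $\sigma_m(t-t')$ as $\||\tilde f_t-\tilde f_{t'}|^m\|$. Let $r=|t-t'|$ be small and $\omega+\kappa<\beta/2$. On the set used in Lemma \ref{lower}(a) for the step $t-t'$, \eqref{amp} gives
\[
|\tilde f_t-\tilde f_{t'}|\ge r^{\omega+\kappa}/2-2r^{\beta/2}\ge r^{\omega+\kappa}/4 .
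\]
The norm above is thus at least $cr^{H'+m(\omega+\kappa)}$. Only one value of $m$ is needed, so it suffices to take $\omega$ and $\kappa$ small.

In the proof of Proposition \ref{circuits}, define $E_c$ with $\tilde f$, the $t_j$ ranging over our cube, and take $\omega\le1/J$. Let $r_0$ be the largest dyadic number below $\delta^{4/\beta}$. For large $J$ we have $\rho\le r_0\le1/P$. On a dyadic cube $Q$ of side $r\in[\rho,r_0]$, freeze the factors $a_{t_j}$ at one point of $E_c\cap Q$. By \eqref{amp}, this changes the sums at the frequencies attached to the scale $r$ by at most $2n\delta^2\le\delta$. After dividing these sums by $2$, their coefficients have modulus between $b/(2P)\ge1/K$ and $1$. So $E_c$ is $(K,\delta)$-constrained between $\rho$ and $r_0$. The factor $P^{kn}$ is replaced by $r_0^{-Nn}$, which only changes $A'$. The rest of the proof is the same, and the choice of $J$ does not depend on $\omega$.
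\end{proof}

\section{Two counterexamples}

In this section $N=d=1$. For $H<1/2$, the size of the increments alone implies that the local time is continuous in space. For $H>1/2$, some structure, such as the spectral representation used above, is indispensable.

\begin{proposition}
For every $H\in(1/2,1)$ there is a continuous centered Gaussian process on $[0,1]$ with $\E(X(t)-X(t'))^2\asymp|t-t'|^{2H}$ whose local time is a.s.\ not essentially bounded.
\end{proposition}
\begin{proof}
The von Koch curve with ratio $4^{-H}$ gives a map $\Phi\colon[0,1]\to\R^2$ with $\Phi(0)=0$ and $|\Phi(t)-\Phi(t')|\asymp|t-t'|^H$; see \cite{Ass}. Let $r_k=ck^{-1/(2-2H)}$, with $\sum_{k\ge1}3r_k=1$. Divide $[0,1)$ into consecutive intervals of lengths $3r_k$, with middle thirds $J_k$. Put $l_k(t)=|J_k\cap[0,t]|$ and $l_0(t)=t-\sum_{k\ge1}l_k(t)$. Define
\[
X(t)=B_H(l_0(t))+\sum_{k\ge1}r_k^H\,\xi_k\cdot\Phi(l_k(t)/r_k),
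\]
where the fBm $B_H$ and the standard Gaussian vectors $\xi_k\in\R^2$ are independent.

For $t'<t$, the variance of $X(t)-X(t')$ is comparable to $\sum_{k\ge0}(l_k(t)-l_k(t'))^{2H}$. This sum is at most $(t-t')^{2H}$, since $2H>1$. Conversely, one of the increments $l_k(t)-l_k(t')$ is at least $(t-t')/2$. This is clear if $[t',t]$ meets at most one $J_k$. Otherwise, $[t',t]$ contains an outer third adjacent to each $J_k$ that it meets, and we can take $k=0$. So the variance has the required order. In particular, $X$ has a continuous version, and a local time by Berman's criterion.

The interval $X(J_k)$ has length at most $Cr_k^H|\xi_k|$. The essential supremum of the local time is therefore at least $cr_k^{1-H}/|\xi_k|$. For each $M$, the independent events $\{|\xi_k|\le r_k^{1-H}/M\}$ have probabilities of order $1/k$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

Finally, the increments of higher order in Theorem \ref{criterion} are needed even for almost sure continuity.

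\begin{proposition}
There is a process satisfying both standing assumptions of Theorem \ref{criterion}, with $\sigma(t)\ge c|t|^{4/5}$ for $|t|\le1$, whose local time is a.s.\ essentially unbounded on every subinterval of $[0,1]$. In particular, $\int_{-1}^1\sigma^{-p}<\infty$ for all $p<5/4$.
\end{proposition}
\begin{proof}
Let $Y_0,Y_1,\dots$ be independent centered stationary Gaussian processes. Let $Y_0$ have spectral density $(1+|\lambda|)^{-7}$, so that its paths are $C^2$, and let the others have covariance $e^{-t^2/2}$. With $\lambda_k=2^{4^k}$, put
\[
Z_k(t)=Y_0(t)+\sum_{j=1}^k\lambda_j^{-1/2}Y_j(\lambda_jt),\qquad Z=\lim_kZ_k,\qquad X=Z-Z(0).
\]
The term $Y_0$ ensures $(\mathbb S_{\R,4})$. For $|t|\le1$ we have $\sigma(t)^2\asymp\sum_k\lambda_k^{-1}\min(1,\lambda_k|t|)^2\le C|t|$. If $1/\lambda_{k+1}\le|t|\le1/\lambda_k$, then
\[
\sigma(t)\ge c\max(\lambda_k^{1/2}|t|,\lambda_k^{-2})\ge c(\lambda_k^{1/2}|t|)^{4/5}(\lambda_k^{-2})^{1/5}=c|t|^{4/5}.
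\]

Let $\eta=1/100$. By stationarity and the Borel--Cantelli lemma, a.s.\ $\sup_{[0,\lambda_k]}(|Y_k|+|Y_k''|)=O(\lambda_k^\eta)$. Hence, uniformly on $[0,1]$,
\[
|Z_k''|=O(\lambda_k^{3/2+\eta}),\qquad|Z-Z_k|=O(\lambda_k^{-2+4\eta}).
\]
Fix an interval $I\subset[0,1]$ with rational endpoints. At any finite number of distinct points of $I$, the values of $\lambda_k^{-1/2}Z_k'$ converge in law to independent standard normal variables. So $Z_k'$ vanishes somewhere in $I$ with probability tending to $1$. Almost surely, this happens for infinitely many $k$. On a subinterval of $I$ of length $\lambda_k^{-7/4}$ containing such a zero, $X$ oscillates by $O(\lambda_k^{-2+4\eta})$. The essential supremum of $L(I,\cdot)$ is thus at least a positive random constant times $\lambda_k^{1/4-4\eta}$, for infinitely many $k$.
\end{proof}

\end{document}
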